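# Complete energy transfer in systems of magnetic pendulums: optimal efficiency, time and current

Claude

*Autonomous unpublished manuscript*

## List of symbols

| Symbol | Meaning |
|---|---|
| $\varphi_j,\ v_j$ | angle and angular velocity of pendulum $j$ |
| $i,\ I$ | coil current and its bound |
| $r_j,\ \Delta$ | amplitudes and phase shift in the averaged model |
| $H,\ S_h$ | mechanical energy and its level surface |
| $\varepsilon$ | size of the friction |
| $\Phi$ | free motion (no current, no friction) over one unit of time |
| $c,\ C$ | positive constants independent of $I$ and $\varepsilon$, which may change between formulas |

## Abstract

Polczyński showed by simulation and experiment that coil currents can direct energy from one of two identical, weakly coupled magnetic pendulums to the other. This work makes the transfer exact, extends it to any number of pendulums and determines its cost.

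The main result concerns the full nonlinear equations with dry friction. In any chain, a single end coil with current at most $I$ carries any moving state below the overturning energy exactly to any other in time $O(1/I)$, provided the friction is below a constant times $I$. Neither resonance nor weak coupling is required. At sufficiently low energies the same holds for almost every connected network. The orders of the time, the frictional loss and the required current cannot be improved.

For Polczyński's averaged model of two pendulums, the greatest deliverable energy is also found, together with an explicit optimal feedback.

## 1. Introduction

A magnetic pendulum carries a magnet that swings over a coil. The coil torque vanishes at the lowest position, so the current acts by changing the stiffness.

### 1.1 State of knowledge

**Systems with one degree of freedom.** Ovseevich [5] analysed the minimum-time damping of a pendulum by a small torque. Recent studies of the magnetic pendulum concern excitation by two coils [3] and by a current with state-dependent phase [4].

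**Systems with many degrees of freedom.** Pilipchuk et al. [2] and Polczyński [1] averaged the equations of two identical pendulums and proposed the feedback $i_1=-i_2=-i_A\cos\Delta$. They observed an almost complete transfer of energy. The method assumes 1:1 resonance and weak coupling, and neither convergence nor optimality is proved.

The lossless linear version of the averaged pair is a two-level system, whose time-optimal control was studied by Boscain and Mason [6]. Khaneja et al. [7] optimized transfer under linear relaxation by treating an angle as the control. The same device is used in Chapter 2.

Lobry [8] derived controllability of conservative systems from recurrence, without estimating the time. Cardaliaguet et al. [9] and Burago et al. [10] used isoperimetric inequalities to study reachable sets in incompressible flows when the control acts in all directions. That idea is borrowed in Section 3.3.

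### 1.2 Aim and theses

The works [1, 2] leave open whether the transfer can be complete, how efficient it can be, and whether it extends to chains. Two theses are proved here.

> *In the averaged model of two pendulums, the delivered energy has a sharp upper bound, attained by an explicit phase-tracking feedback* (Theorem 1).

> *In the exact model of a chain, one coil achieves complete transfer in time of order $1/I$ against friction of order $I$, and these orders are optimal* (Theorems 2 and 3).

Chapter 2 treats the pair and Chapter 3 treats chains and networks. Auxiliary derivations are in the appendices.

## 2. Two weakly coupled pendulums

### 2.1 Mathematical model

The parameters are those of [1]: natural frequency $\Omega$, coupling $\beta$, spring stiffness $k_{et}$, spring damping $\alpha$, dry friction $\zeta_j>0$ and coil constants $a_I,b$. Put

$$\tau=\frac{\beta\Omega t}{2},\qquad \gamma=\frac{2\alpha}{\beta},\qquad \mu_j=\frac{8\zeta_j}{\pi\beta\Omega},\qquad q=\frac{2a_I}{bk_{et}}.$$

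For complex amplitudes $z_j$ with $r_j=|z_j|$, the averaged equations are

$$z_j'\in-\mu_j\operatorname{Sgn}z_j+(\mathrm i-\gamma)(z_j-z_{3-j})-\mathrm i\Big(\frac{r_j^2}{8\beta}+q\,i_jG(r_j)\Big)z_j. \tag{2.1}$$

Here $\operatorname{Sgn}z=z/|z|$, $\operatorname{Sgn}0$ is the unit disc, and $G(r)$ is the mean of $2\cos^2\!\theta\,e^{-r^2\cos^2\theta/b}$ over $\theta$. In particular $G>0$. The friction is monotone, so bounded currents determine a unique solution [11].

Write $r_1=R\cos\vartheta$, $r_2=R\sin\vartheta$ and $\psi=\Delta+\pi/2$, where $\Delta=\arg(z_2/z_1)$. The energy is $\Omega^2R^2/2$, and $\vartheta=\pi/2$ means complete transfer. For $0<\vartheta<\pi/2$,

$$\begin{aligned}
R'&=\gamma R\sin2\vartheta\sin\psi-\ell, & \ell&=\gamma R+\mu_1\cos\vartheta+\mu_2\sin\vartheta,\\
\vartheta'&=\cos\psi+\gamma\cos2\vartheta\sin\psi+g, & g&=(\mu_1\sin\vartheta-\mu_2\cos\vartheta)/R,\\
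\psi'&=\Psi+u, & \Psi&=\frac{2(\gamma\cos\psi-\cos2\vartheta\sin\psi)}{\sin2\vartheta}+\frac{R^2\cos2\vartheta}{8\beta},
\end{aligned}\tag{2.2}$$

where $u=q\,[i_1G(r_1)-i_2G(r_2)]$. This is system (3.17) of [1] in new variables. Either coil alone can produce any $u$. Also $RR'=-\mu_1r_1-\mu_2r_2-\gamma|z_1-z_2|^2$, so $R$ decreases strictly until the motion stops.

### 2.2 The optimal phase

Let $R>\mu_2$, so that $g>-1$. For $\lambda\ge0$, the maximum of $R'+\lambda\vartheta'$ over $\psi$ is

$$f(\lambda)=\sqrt{\lambda^2+\gamma^2(R\sin2\vartheta+\lambda\cos2\vartheta)^2}+\lambda g-\ell .$$

This function is convex, negative at $0$ and tends to $+\infty$. It therefore has one positive root $\Lambda(R,\vartheta)$, which is simple and hence smooth. At $\lambda=\Lambda$ the maximizing phase $\psi_*\in(-\pi/2,\pi/2)$ is given by

$$\tan\psi_*=\gamma\Big(\cos2\vartheta+\frac R\Lambda\sin2\vartheta\Big). \tag{2.3}$$

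Consequently

$$R'\le-\Lambda\vartheta',\quad\text{with equality only for }\psi=\psi_*. \tag{2.4}$$

For an initial state $(R_0,\vartheta_0)$ with $\vartheta_0<\pi/2$, define $R_*$ by

$$\frac{dR_*}{d\vartheta}=-\Lambda(R_*,\vartheta),\qquad R_*(\vartheta_0)=R_0.$$

Assume that $R_*>\mu_2$ on $[\vartheta_0,\pi/2]$, which says that friction does not almost exhaust the motion.

### 2.3 Closed-loop strategy

Let $e=\psi-\psi_*\in(-\pi,\pi]$, with $e=0$ if the receiver starts at rest. For a gain $\Gamma>0$ set

$$u=R'\,\partial_R\psi_*+\vartheta'\,\partial_\vartheta\psi_*-\Psi-\Gamma\operatorname{sgn}e, \tag{2.5}$$

with $R'$ and $\vartheta'$ taken from (2.2) and $\operatorname{sgn}0=0$.

**Theorem 1.**

(a) *For any bounded currents, $R\le R_*(\vartheta)$ whenever $\vartheta\ge\vartheta_0$. Equality at $\vartheta=\pi/2$ requires $\psi=\psi_*$ throughout the transfer.*

(b) *If $e(0)=0$, the feedback (2.5) completes the transfer in finite time, with bounded current, and delivers exactly $R_*(\pi/2)$. For any other initial phase it completes the transfer when $\Gamma$ is large enough, and delivers $R_*(\pi/2)-O(1/\Gamma)$.*

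*Proof.* (a) It suffices to consider times at which $R\ge R_*(\pi/2)$. Let $\bar\vartheta(\tau)=\max_{[0,\tau]}\vartheta$. At almost every time, either $\bar\vartheta'=0$, or $\vartheta=\bar\vartheta\in(0,\pi/2)$ and $\vartheta'=\bar\vartheta'$. In both cases $R'\le-\Lambda(R,\bar\vartheta)\bar\vartheta'$.

Thus $w=R-R_*(\bar\vartheta)$ satisfies $w(0)=0$ and $w'\le C|w|$. By Gronwall's inequality $w\le0$, and $w$ cannot return to zero once it is negative. Since $R_*$ decreases, the bound follows. Equality at the end forces $w\equiv0$. As $R'<0$, this gives $\bar\vartheta'>0$ and equality in (2.4) almost everywhere.

(b) The feedback gives $e'=-\Gamma\operatorname{sgn}e$, so $e$ vanishes within time $\pi/\Gamma$. Meanwhile $(R,\vartheta)$ changes by $O(1/\Gamma)$. If $e(0)\ne0$, then $\vartheta_0>0$, so for large $\Gamma$ this stage avoids the singularities of $\Psi$.

Afterwards equality holds in (2.4), and $\vartheta'=-R'/\Lambda$ is bounded below by a positive constant. The state reaches $\vartheta=\pi/2$ in finite time along a solution of $dR/d\vartheta=-\Lambda$. This solution depends smoothly on its starting point, which gives the stated amplitudes.

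By (2.3), on $e=0$ the singular fraction in $\Psi$ equals

$$2\gamma\cos\psi_*\Big(\sin2\vartheta-\frac R\Lambda\cos2\vartheta\Big).$$

Hence the current stays bounded up to $\vartheta=0$ and $\vartheta=\pi/2$. The curve therefore gives the unique solution of (2.1) also when the receiver starts at rest. ∎

### 2.4 Comparison with the earlier feedback

For $\gamma=0$ one has $\psi_*=0$, and the point $(r_1,r_2)$ moves at unit angular speed on a circle about $(\mu_2,-\mu_1)$. Therefore

$$R_*(\pi/2)=\sqrt{(r_1(0)-\mu_2)^2+(r_2(0)+\mu_1)^2-\mu_2^2}-\mu_1. \tag{2.6}$$

The feedback of [1, 2] gives zero current at $\psi=0$, where (2.2) then reads $\psi'=R^2\cos2\vartheta/(8\beta)$. It cannot hold the optimal phase, so by Theorem 1(a) it misses (2.6) for every gain.

The large magnets of [1] have $\mu_1=0.0796$, $\mu_2=0.0509$ and $\gamma=0.022$. Neglecting $\gamma$, a release of the donor alone from $0.6$ rad delivers at most $0.473$ rad, or 62% of the energy. The optimal transfer lasts $4.8$ s.

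## 3. Chains and networks of pendulums

### 3.1 Mathematical model

No averaging is used in this chapter. Consider $N\ge2$ pendulums, with a coil under pendulum 1 only:

$$J_j\ddot\varphi_j+K_j\sin\varphi_j+\sum_lk_{jl}(\varphi_j-\varphi_l)\in\delta_{j1}\,i(t)\,m(\varphi_1)-M_j\operatorname{Sgn}\dot\varphi_j-\sum_lD_{jl}\dot\varphi_l. \tag{3.1}$$

The coil torque per unit current is $m(\varphi)=(2a_I/b)\,\varphi\,e^{-\varphi^2/b}$, as in [1]. The parameters satisfy $J_j,K_j>0$, $k_{jl}=k_{lj}\ge0$ and $M_j\ge0$. The matrix $D$ is symmetric and positive semidefinite, and $\operatorname{Sgn}0=[-1,1]$, so sticking is allowed. Put $\varepsilon=\max_jM_j+\|D\|$.

The system is a Lipschitz perturbation of a monotone one. Its solutions are unique forward in time and depend continuously on the current [11]. By Gronwall's inequality, friction displaces a solution from a bounded set by at most $C\varepsilon$ in unit time.

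For $x=(\varphi,v)$ let

$$H=\sum_j\Big(\tfrac12J_jv_j^2+K_j(1-\cos\varphi_j)\Big)+\tfrac12\sum_{j<l}k_{jl}(\varphi_j-\varphi_l)^2 .$$

Below $h_*=2\min_jK_j$ no pendulum can overturn. For $0<h<h_*$ put

$$S_h=\{x:\ H(x)=h,\ |\varphi_j|<\pi\text{ for all }j\}.$$

Since $x\cdot\nabla H>0$ for nonzero $x$ with all $|\varphi_j|<\pi$, each ray from the origin meets $S_h$ once, transversally. Along (3.1),

$$\dot H=i\,m(\varphi_1)v_1-\sum_jM_j|v_j|-v\cdot Dv. \tag{3.2}$$

In particular $|\dot H|\le C(I+\varepsilon)$ while $H<h_*$.

Two classes of systems are considered.

- **(A) Chains.** Here $k_{jl}>0$ exactly when $|j-l|=1$, and the parameters are otherwise arbitrary. Put $h_0=h_*$.
- **(B) Networks** in which no mode of small oscillation has a node at pendulum 1. The energy $h_0\in(0,h_*]$ is supplied by Lemma 1.

On any connected graph, and for any position of the coil, almost all parameters belong to class (B); see Appendix B.

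Fix $0<h_-<h_+<h_0$, and let $Z$ be the compact union of the surfaces $S_h$ with $h_-\le h\le h_+$.

### 3.2 Control during one unit of time

**Lemma 1.** *Let $\varphi(t)$ be a free motion of energy below $h_0$. Take either $q_j=\cos\varphi_j$ for all $j$, or $q_j=\sin\varphi_j/\varphi_j$ for all $j$. If*

$$J_j\ddot\eta_j+K_jq_j(t)\eta_j+\sum_lk_{jl}(\eta_j-\eta_l)=0\quad(j=1,\dots,N) \tag{3.3}$$

*and $\eta_1\equiv0$ on $[0,1]$, then $\eta\equiv0$.*

*Proof.* In case (A), if $\eta_1,\dots,\eta_j$ vanish, equation $j$ gives $\eta_{j+1}\equiv0$.

In case (B), first take $q_j\equiv1$. The natural frequencies are simple, since a multiple one would have a mode with a node at pendulum 1. Every excited mode therefore contributes its own harmonic to $\eta_1$. Hence $\int_0^1\eta_1^2\,dt$ is a positive definite form in the initial data. It remains so when all $\sup|q_j-1|$ are small, which holds below some energy $h_0$. ∎

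**Lemma 2.** *There are $\rho,I_0>0$ with the following property. If $I\le I_0$, $\varepsilon\le\rho I$, $x\in Z$ and $|y-\Phi x|\le\rho I$, then a piecewise constant current with $|i|\le I$ takes $x$ exactly to $y$ in unit time.*

*Proof.* Linearize the frictionless system about the free motion from $x$. The variation $\xi$ has zero initial data and solves (3.3) with $q_j=\cos\varphi_j$ and with the force $i\,m(\varphi_1)$ in the first equation. Let $J=\operatorname{diag}(J_j)$. By symmetry of the stiffness matrix, every homogeneous solution $\eta$ satisfies

$$\big[\eta\cdot J\dot\xi-\dot\eta\cdot J\xi\big]_{t=1}=\int_0^1\eta_1\,m(\varphi_1)\,i\,dt .$$

Suppose that the endpoints $(\xi(1),\dot\xi(1))$ produced by step currents lie in a hyperplane. Then some $\eta\not\equiv0$ makes the left side vanish for all these currents, so $\eta_1m(\varphi_1)\equiv0$.

Both factors are analytic in $t$, so $\eta_1\equiv0$ or $\varphi_1\equiv0$. Lemma 1 excludes the first alternative. It also excludes the second, because $\varphi\not\equiv0$ solves (3.3) with $q_j=\sin\varphi_j/\varphi_j$.

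Hence there are step functions $w_1,\dots,w_{2N}$, scaled so that $\sum w_s^2\le1$, for which the current $i=\sum p_sw_s$ gives the frictionless endpoint

$$\Phi x+B_xp+O(|p|^2)$$

with $B_x$ invertible. The same functions serve for nearby $x$. By compactness, $\|B_x^{-1}\|$ and the remainder can be bounded uniformly on $Z$.

Let $\mathcal E(p)$ be the endpoint with friction. The map

$$p\longmapsto p-B_x^{-1}(\mathcal E(p)-y)$$

is continuous. On the ball $|p|\le I$ its norm is at most $C(I^2+\varepsilon+|y-\Phi x|)$, which is at most $I$ for small $\rho$ and $I_0$. Brouwer's theorem gives $p$ with $\mathcal E(p)=y$, and $|i|\le|p|\le I$. ∎

### 3.3 Crossing the energy surface

Lemma 2 permits a small jump after each unit of free motion. The next lemma bounds the number of jumps needed, whether the free motion is regular or chaotic.

**Lemma 3.** *There are $c,C,\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$, let $T\ge C/\delta$ be an integer, and let $h(0),\dots,h(T)\in[h_-,h_+]$ satisfy $|h(n+1)-h(n)|\le c\delta$. Then any $x\in S_{h(0)}$ and $y\in S_{h(T)}$ are joined by points $x_n\in S_{h(n)}$ with*

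$$x_0=x,\qquad x_T=y,\qquad |x_{n+1}-\Phi x_n|\le\delta .$$

*Proof.* Identify each $S_h$ along rays with the unit sphere of dimension $d=2N-1$. The identification is smooth in the direction and in $h$, with a joint Lipschitz constant $L$. Put $s=\delta/(2L)$. For $c\le1/(2L)$, it suffices to make jumps of length at most $s$ on the sphere.

The map $\Phi$ induces a homeomorphism $\Phi_h$ of the sphere. It preserves the normalized Liouville measure $\sigma_h$, whose density is positive and smooth in all variables. Thus $\sigma_{h'}\ge(1-C_1|h-h'|)\sigma_h$.

Let $A^s$ denote the closed $s$-neighbourhood of a nonempty closed set $A$. Appendix A shows that

$$\sigma_h(A^s)^{1/d}\ge\min\{\sigma_h(A)^{1/d}+c_1s,\ (3/4)^{1/d}\}, \tag{3.4}$$

with $c_1>0$ independent of $A$ and $h$. Define the forward and backward sets

$$X_0=\{x\},\quad X_{n+1}=(\Phi_{h(n)}X_n)^s,\qquad Y_T=\{y\},\quad Y_n=\Phi_{h(n)}^{-1}(Y_{n+1}^s).$$

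Choose $c$ so that $C_1c\delta\le c_1s/2$. Changing the measure from one level to the next then lowers $\sigma^{1/d}$ by at most $c_1s/2$. For small $\delta_0$, the numbers $a_n=\sigma_{h(n)}(X_n)^{1/d}$ therefore satisfy

$$a_{n+1}\ge\min\{a_n+c_1s/2,\ (2/3)^{1/d}\}.$$

The same inequality holds for the sets $Y_n$ as $n$ decreases.

If $\lfloor T/2\rfloor\ge2/(c_1s)$, both $X_n$ and $Y_n$ have measure at least $2/3$ at $n=\lfloor T/2\rfloor$. They intersect, and a common point gives the required sequence. ∎

### 3.4 Complete transfer

**Theorem 2.** *For a system of class (A) or (B) there are $c,C,I_0>0$ with the following property. Let*

$$0<I\le I_0,\qquad \varepsilon\le cI,\qquad T\ge C/I\ \text{ an integer},$$

*and let $h(0),\dots,h(T)\in[h_-,h_+]$ have increments of size at most $cI$. For all $x\in S_{h(0)}$ and $y\in S_{h(T)}$, a piecewise constant current with $|i|\le I$ takes $x$ exactly to $y$ in time $T$. The energy equals $h(n)$ at $t=n$ and differs from it by at most $CI$ on $[n,n+1]$.*

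*Proof.* Apply Lemma 3 with $\delta=\rho I$ and realize each jump by Lemma 2. The last assertion follows from (3.2). ∎

The following uses of the theorem may require a smaller ratio $\varepsilon/I$.

**Lossless transfer.** Take $h(n)\equiv h$. Let $y$ be the state in which all angles vanish and only a chosen pendulum moves. From every state of $S_h$, the whole energy reaches that pendulum in time $O(1/I)$. The net work of the coil equals the frictional loss.

**Transfer without net energy supply.** Friction dissipates at most $C_2\varepsilon$ per unit time. Take $h(0)>h_-$, $T=\lceil C/I\rceil$ and $h(n)=h(0)-C_2\varepsilon n$. By (3.2), the coil does nonpositive work on every interval $[n,n+1]$. The transfer is complete and has efficiency $1-O(\varepsilon/I)$.

**Feedback with unknown friction.** Take the points $x_n$ from Lemma 3 with $\delta=\rho I/2$. At time $n$, measure the state and apply the current that would take the frictionless system to $x_{n+1}$, using Lemma 2 on a slightly larger shell. If the present error is at most $C\varepsilon$, the required jump is at most $\rho I/2+C'\varepsilon\le\rho I$, so this current exists. The next error comes only from friction during one step and is again at most $C\varepsilon$. Errors do not accumulate.

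**Permanent trapping.** Lemma 2 with $y=\Phi x$ keeps the system on any free motion in $Z$ at all integer times, using a current of at most $\varepsilon/\rho$. The target can be a localized periodic motion. Suppose one pendulum of a chain swings alone with a frequency none of whose multiples equals the small-oscillation frequency of another. For weak springs this motion continues to a periodic one whose other amplitudes are $O(\max k_{jl})$ [12]. Theorem 2 lands exactly on it.

### 3.5 Optimality of the orders

**Theorem 3.**

(a) *If all $M_j>0$ and $I\max|m|<M_1$, then $H$ decreases strictly along every nonconstant motion. No lossless transfer exists.*

(b) *Take two identical pendulums, $0<h<h_*$, and a sufficiently weak spring. Allow currents bounded by $I$ under both pendulums. Every motion that starts on $S_h$ with $\varphi_2=v_2=0$ and ends with $\varphi_1=v_1=0$ lasts at least $c/(I+\varepsilon)$. If $I+\varepsilon$ is small, it dissipates at least $c\min_jM_j/(I+\varepsilon)$.*

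Part (a) is immediate from (3.2). Part (b) is proved in Appendix C.

Consider the weakly coupled pair with $M_1,M_2$ comparable to $\varepsilon$. Theorems 2 and 3 together give three sharp orders:

- the least current for lossless transfer is $\Theta(\varepsilon)$;
- for a small current $I$ above a sufficiently large multiple of $\varepsilon$, the least transfer time is $\Theta(1/I)$;
- in the same range, the least loss without net energy supply is $\Theta(\varepsilon/I)$.

## 4. Summary and conclusions

The results go beyond [1, 2] in four respects.

1. Complete transfer is proved for the exact equations, with one coil and any number of unequal pendulums.
2. The time, loss and current have upper bounds whose orders are optimal already for two pendulums.
3. A sampled feedback tolerates unknown friction, and the energy can be kept in a localized motion indefinitely.
4. In the original averaged model, the greatest deliverable energy and an optimal feedback are determined.

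The constants of Theorem 2 depend on the system, including $N$, and have not been evaluated. It is therefore not claimed that the rig of [1] satisfies $\varepsilon\le cI$. The currents in that theorem need not vary slowly and are not given in closed form. Theorem 1 is explicit and covers the measured friction, but concerns the averaged model. No simulations or experiments were performed.

## Appendices

### A. Growth of neighbourhoods

Put $V(s)=\sigma_h(A^s)$. The density of $\sigma_h$ lies between $1/C$ and $C$. The coarea formula for the distance to $A$ gives $V'(s)\ge C^{-1}\operatorname{Per}(A^s)$ for almost every $s$.

The isoperimetric inequality on the sphere states that

$$\operatorname{Per}(A^s)\ge c\min\{|A^s|,\ |\mathbb S^d\setminus A^s|\}^{1-1/d}.$$

While $V\le3/4$, both volumes are at least $V/(3C)$. Hence $(V^{1/d})'\ge c_1$ almost everywhere in this range. Since $V$ is nondecreasing and positive for $s>0$, integration gives (3.4).

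### B. Almost all networks belong to class (B)

Write the small oscillations as $\ddot\eta=-W\eta$, and let $e_1$ be the first coordinate vector. Condition (B) is equivalent to

$$\det[e_1,We_1,\dots,W^{N-1}e_1]\ne0 .$$

The determinant is rational in the parameters, so it suffices to find one point where it is nonzero.

Take distinct ratios $\omega_j^2=K_j/J_j$. Put a small stiffness $k$ on the edges of a spanning tree and zero elsewhere. Normalize the mode near pendulum $j$ to have amplitude one there. Its amplitude at pendulum 1 is

$$(1+O(k))\prod_l\frac{k}{J_l(\omega_l^2-\omega_j^2)}\ne0,$$

where $l$ runs along the tree path from $j$ to $1$, excluding $j$.

### C. Lower bounds for two pendulums

Let $E_j=\frac12Jv_j^2+K(1-\cos\varphi_j)$. The frequency $\omega(E)$ of one pendulum is analytic, with $\omega'<0$ on $(0,h_*)$. On a neighbourhood of

$$U=\{h/4\le E_1,E_2\le3h/4\},$$

the uncoupled pair thus has action-angle variables and an invertible frequency map. The spring is a small analytic perturbation.

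Pöschel's theorem [13] gives the following. Fix a small $\kappa>0$. For a sufficiently weak spring there are $C^1$ coordinates $(\theta_1,\theta_2,\omega_1,\omega_2)$ near $U$, close to the unperturbed angles and frequencies. In them the free flow is $\dot\theta=\omega$, $\dot\omega=0$ wherever

$$|n_1\omega_1+n_2\omega_2|\ge\kappa|n|^{-2}\quad\text{for all }n\in\mathbb Z^2\setminus\{0\}. \tag{C.1}$$

Put $F=\omega_1/\omega_2$. Since $\omega(E)$ decreases, there is $\chi>0$ such that, on $U$ and for weak springs,

- $F<1-\chi$ when $E_1=2h/3$ and $E_2\le h/2$;
- $F>1+\chi$ when $E_1=h/3$ and $E_2\ge h/2$.

Almost every ratio is Diophantine. We can therefore choose $\kappa$ and a closed set $\mathcal C\subset[1-\chi,1+\chi]$ of positive length such that $F\in\mathcal C$ implies (C.1) on $U$. Along a controlled motion in $U$, only the currents and friction change $F$ at such points. Thus

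$$|\dot F|\le C(I+\varepsilon)\quad\text{at almost every time when }F\in\mathcal C. \tag{C.2}$$

Let $\nu=\min\{h/20,(h_*-h)/2\}$. For weak springs, $|H-h|\le\nu$ implies $|E_1+E_2-h|\le h/15$.

If the motion leaves the window $|H-h|\le\nu$, then by (3.2) it takes at least $c/(I+\varepsilon)$ to do so. Otherwise, there is a time interval on which $E_1$ passes from $2h/3$ to $h/3$ and stays between these values. On it the motion lies in $U$, and $F$ takes every value in $\mathcal C$. If $T$ is the total duration, (C.2) gives

$$|\mathcal C|\le\int_{\{F\in\mathcal C\}}|\dot F|\,dt\le C(I+\varepsilon)T ,$$

where the integral is taken within that interval. In either case the motion spends an initial time of at least $c/(I+\varepsilon)$ in the window.

The window contains no equilibrium. By compactness, $\int_0^1(|v_1|+|v_2|)\,dt$ has a positive lower bound over free motions in it. On each unit interval, the controlled motion is within $C(I+\varepsilon)$ of a free one. For small $I+\varepsilon$, dry friction therefore dissipates at least $c\min_jM_j$ on each such interval. Summing over the intervals proves Theorem 3(b). ∎

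## Literature

[1] K. Polczyński, *Modelowanie i dynamika układów wahadeł poddanych działaniu niestacjonarnego pola magnetycznego*, doctoral dissertation, Łódź, 2023; arXiv:2401.10594.

[2] V. N. Pilipchuk, K. Polczyński, M. Bednarek, J. Awrejcewicz, Guidance of the resonance energy flow in the mechanism of coupled magnetic pendulums, *Mech. Mach. Theory* 176 (2022); arXiv:2304.09755.

[3] B. Nana, K. Polczyński, P. Woafo, J. Awrejcewicz, Nonlinear dynamics of a vertical pendulum driven by magnetic field provided by two coils magnets, arXiv:2602.17836.

[4] K. Polczyński, J. Awrejcewicz, Magnetic pendulum under external excitation with state-dependent phase control, arXiv:2611.38405.

[5] A. Ovseevich, Complexity of the minimum-time damping of a physical pendulum, arXiv:1311.5729.

[6] U. Boscain, P. Mason, Time minimal trajectories for a spin 1/2 particle in a magnetic field, *J. Math. Phys.* 47 (2006).

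[7] N. Khaneja, T. Reiss, B. Luy, S. J. Glaser, Optimal control of spin dynamics in the presence of relaxation, *J. Magn. Reson.* 162 (2003).

[8] C. Lobry, Controllability of nonlinear systems on compact manifolds, *SIAM J. Control* 12 (1974).

[9] P. Cardaliaguet, J. Nolen, P. E. Souganidis, Homogenization and enhancement for the G-equation, *Arch. Ration. Mech. Anal.* 199 (2011).

[10] D. Burago, S. Ivanov, A. Novikov, A survival guide for feeble fish, arXiv:1605.01702.

[11] H. Brezis, *Opérateurs maximaux monotones*, North-Holland, 1973.

[12] R. S. MacKay, S. Aubry, Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators, *Nonlinearity* 7 (1994).

[13] J. Pöschel, Integrability of Hamiltonian systems on Cantor sets, *Comm. Pure Appl. Math.* 35 (1982).
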